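\documentclass[12pt]{amsart}

\usepackage{enumerate,mathrsfs,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\subset}{\subseteq}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal line packings from abelian subgroups of nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iverson, Jasper and Mixon that certain Suzuki 2-groups generate equiangular central group frames.
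The Gram matrix is obtained as a sum of averaging operators over abelian subgroups, so the frame exists before any irreducible character has been computed.
The characters can then be read off from the summands, and a closed formula gives their Heisenberg representations.
As a by-product, we find that these frames are Steiner equiangular tight frames on the edges of a complete graph.
\end{abstract}

\section{Introduction} \label{sec:intro}

How much representation theory does it take to pack lines with a nonabelian group?
The packing problem asks for $N$ unit vectors in $\C^m$ whose \emph{coherence} $\max_{i\neq j}|\langle \phi_i,\phi_j\rangle|$ is as small as possible.
Welch~\cite{Wel74} showed that the coherence is at least $\sqrt{(N-m)/(m(N-1))}$, and the sequences that attain this value are the \emph{equiangular tight frames} (ETFs)~\cite{SH}.
Up to scaling, the Gram matrix of an $m\times N$ ETF is the same thing as an $N\times N$ orthogonal projection of rank $m$ whose diagonal is constant and whose other entries share a single modulus.

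An ETF that is the orbit of an abelian group comes from a difference set of characters~\cite{SH,XZG}.
Iverson, Jasper and Mixon~\cite{IJM} introduced \emph{hyperdifference sets} to play this role in an arbitrary finite group.
Their main result finds hyperdifference sets in an infinite family of Suzuki 2-groups, and hence ETFs with
\[
m=2^{2k}(2^{2k+1}-1), \qquad N=2^{4k+2} \qquad (k\geq 1).
\]
The proof passes to a family of quotient groups, finds their centers and conjugacy classes, solves an equation for the character degrees, and evaluates the characters by Schur's lemma and orthogonality.
A second argument, by generators and relations, identifies the representations.
Di, Feng and He~\cite{DFH} later determined the irreducible characters of all four types of Suzuki $p$-groups, also by way of quotients, to which they apply a general theorem on characters that vanish off the center~\cite[Theorem~7.5]{Hup}.

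This paper runs the argument in the opposite direction, starting with the frame.
Each group in question is covered by abelian subgroups, any two of which meet in the center.
In Section~\ref{sec:ab}, we average against one linear character on each of these subgroups and add up the resulting projections.
The sum is the Gram matrix of an ETF, and this requires none of the special hypotheses in~\cite{IJM}.
In Section~\ref{sec:hyp}, we see that those hypotheses make the sum central, and we read the irreducible characters off its summands.
Section~\ref{sec:Heis} replaces the generators and relations with a formula for the representation.
Together, these sections prove Theorems~4.5, 4.7 and~5.1 and Corollary~5.5 of~\cite{IJM} in full, without appeal to any result of that paper.

Several ingredients have a history.
Pairing cosets of a subgroup with its hyperplanes is the device behind the difference sets of McFarland~\cite{McF} and Dillon~\cite{Dil}.
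In groups of Suzuki type, Gow and Quinlan~\cite{GQ} found difference sets that are unions of conjugacy classes; see also Di and He~\cite{DH}.
Jasper, Mixon and Fickus~\cite{JMF} showed that the harmonic ETFs of McFarland difference sets are unitarily equivalent to \emph{Steiner ETFs}~\cite{FMT}, and our last corollary is a nonabelian counterpart of their result.
The elementary sum \eqref{eq:sum} and the finite field identities \eqref{eq:cube}, \eqref{eq:etatheta} and \eqref{eq:polar} already occur in~\cite{IJM}, and we prove them again where they are needed.

\section{Equiangular tight frames from abelian subgroups} \label{sec:ab}

Let $U$ be a vector space of dimension $n\geq 2$ over $\F_2$, put $q=2^n$, and let $B\colon U\times U\to U$ be any bilinear map.
As in~\cite{IJM}, the \emph{$B$-product} $G=U\times_B U$ is the group of order $q^2$ on the set $U\times U$ with multiplication
\[
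(x,y)(x',y')=(x+x',\,y+y'+B(x,x')).
\]
The subgroup $Z=\{0\}\times U$ is central.
For each nonzero $u\in U$, the subgroup
\[
A_u=\{0,u\}\times U
\]
is generated by $Z$ and $(u,0)$, so it is abelian of order $2q$.

There are $q-1$ hyperplanes in $U$.
Label them in any way as $H_u$, for $u\in U\setminus\{0\}$, and let $\epsilon_u\colon U\to\{\pm1\}$ be the character with kernel $H_u$.
Choose either square root $\omega_u$ of $\epsilon_u(B(u,u))$, and define $\lambda_u\colon G\to\C$ by
\begin{equation} \label{eq:lambda}
\lambda_u(x,y)=\begin{cases}
\epsilon_u(y), & \text{if }x=0,\\
\omega_u\,\epsilon_u(y), & \text{if }x=u,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
Since $(u,0)^2=(0,B(u,u))$, this is a linear character of $A_u$, extended by zero.

Given $f\in L^2(G)$, we write $[f]$ for the $G\times G$ matrix whose $(g,h)$ entry is $f(g^{-1}h)$.
Such a matrix commutes with left translations, so its columns form an orbit of $G$.

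\begin{prop} \label{prop:ETF}
The matrix $P_u=\frac{1}{2q}[\lambda_u]$ is the orthogonal projection onto
\[
W_u=\{f\in L^2(G): f(ga)=\overline{\lambda_u(a)}f(g)\text{ for all }g\in G,\ a\in A_u\},
\]
and $P=\sum_{u\neq0}P_u$ is the Gram matrix of a $\binom{q}{2}\times q^2$ ETF that is an orbit of $G$.
\end{prop}

\begin{proof}
Let $(R_af)(g)=f(ga)$.
Then $P_u=\frac{1}{|A_u|}\sum_{a\in A_u}\lambda_u(a)R_a$ is the average of a unitary representation of $A_u$, so it is the orthogonal projection onto the fixed space $W_u$.
The unitary $R_{(0,y)}$ acts on $W_u$ as the scalar $\epsilon_u(y)$.
Since the $\epsilon_u$ are distinct, the spaces $W_u$ are mutually orthogonal, and $P$ is an orthogonal projection.
Its entries are $\frac{1}{2q}$ times the numbers
\begin{equation} \label{eq:sum}
\sum_{u\neq0}\lambda_u(x,y)=\begin{cases}
q-1, & \text{if }x=0\text{ and }y=0,\\
-1, & \text{if }x=0\text{ and }y\neq0,\\
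\omega_x\,\epsilon_x(y), & \text{if }x\neq0.
\end{cases}
\end{equation}
Indeed, for $x=0$ we are adding up the nontrivial characters of $U$, and for $x\neq0$ only the term $u=x$ survives.
Thus $P$ has constant diagonal, off-diagonal entries of modulus $\frac{1}{2q}$, and trace $\binom q2$.
Its columns, viewed in its range, are the desired frame.
\end{proof}

\section{Hyperdifference sets and Suzuki 2-groups} \label{sec:hyp}

We recall the setting in which hyperdifference sets are defined; see \cite[Chapter~II]{BI} or \cite[Chapter~2]{Isa}.
The matrices $[f]$ with $f$ a class function form the adjacency algebra $\A$ of the \emph{group scheme} of $G$.
It has a basis of nonzero, mutually orthogonal projections
\[
E_\chi=\frac{\chi(1)}{|G|}[\chi] \qquad (\chi\in\Irr(G)),
\]
indexed by the irreducible characters.
These sum to $I$, which on the diagonal says that $\sum_\chi\chi(1)^2=|G|$.
Every projection in $\A$ therefore equals $\G_D=\sum_{\chi\in D}E_\chi$ for some $D\subset\Irr(G)$, and is the Gram matrix of a \emph{central group frame}~\cite{VW}.
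One calls $D$ a \emph{hyperdifference set} when all off-diagonal entries of $\G_D$ have the same modulus.

\begin{defn}[\cite{IJM}]
Put $\widehat B(x,w)=B(x,w)+B(w,x)$.
The map $B$ has the \emph{injective hyperplane property} (IHP) if the subspaces $\widehat B(u,U)$, for $u\neq0$, are distinct hyperplanes of $U$.
\end{defn}

When $B$ has IHP, we use the labeling $H_u=\widehat B(u,U)$ in Section~\ref{sec:ab}.
Conjugation by $(w,z)$ sends $(x,y)$ to $(x,y+\widehat B(x,w))$, so
\begin{equation} \label{eq:class}
\text{the conjugacy class of $(x,y)$ is $\{x\}\times(y+H_x)$ whenever $x\neq0$.}
\end{equation}
Hence each $\lambda_u$ is a class function, and $P\in\A$.
By Proposition~\ref{prop:ETF}, \emph{we already have a hyperdifference set}.
The next theorem names its members.

\begin{theorem}[{\cite[Theorem~4.5]{IJM}}] \label{thm:IHP}
Suppose $n=2k+1\geq3$ and $B$ has IHP.
For each $u\neq0$, the group $G_u=G/(\{0\}\times H_u)$ has exactly two nonlinear irreducible characters.
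Both have degree $2^k$, and their pullbacks to $G$ are the functions $2^k\lambda_u$ for the two choices of $\omega_u$.
However these choices are made, $D=\{2^k\lambda_u\}_{u\neq0}$ is a hyperdifference set, with $\G_D=P$.
\end{theorem}

\begin{proof}
Since $P_u$ is a nonzero projection in $\A$, some $\chi\in\Irr(G)$ has $P_uE_\chi=E_\chi$.
The column of $E_\chi$ at the identity is a nonzero multiple of $\overline\chi$, so $\overline{\chi}\in W_u$.
That is,
\[
\chi(ga)=\chi(g)\lambda_u(a) \qquad (g\in G,\ a\in A_u).
\]
In particular, $\chi=\chi(1)\lambda_u$ on $A_u$.
If $g=(x,y)\notin A_u$, pick $z\in H_x\setminus H_u$.
By \eqref{eq:class}, $g$ is conjugate to $g\cdot(0,z)$, and so $\chi(g)=-\chi(g)=0$.
Thus $\chi=\chi(1)\lambda_u$ everywhere, and
\[
E_\chi=\frac{2\chi(1)^2}{q}\,P_u.
\]
As $E_\chi$ and $P_u$ are nonzero projections, they are equal, and $\chi(1)=\sqrt{q/2}=2^k$.
Summing over $u$ gives $\G_D=P$, so $D$ is a hyperdifference set by Proposition~\ref{prop:ETF}.

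Finally, both characters $2^k\lambda_u$ are constant on $\{0\}\times H_u$, so they factor through $G_u$, as do the $q$ linear characters of $G/Z$.
The squares of these degrees add up to $2\cdot\frac q2+q=|G_u|$, which leaves room for no others.
\end{proof}

\begin{rem}
The step that makes $\chi$ vanish off $A_u$ is a standard one in the character theory of groups of class two; compare \cite[Theorem~7.5]{Hup}.
The parity of $n$ entered only when we wrote $\sqrt{q/2}=2^k$, so the same proof shows that IHP forces $n$ to be odd.
\end{rem}

From now on, $n=2k+1\geq 3$, $U=\F_q$, and $B(x,x')=x(x')^2$.
The group $G$ is then one of Higman's Suzuki 2-groups~\cite{Hig}.
Let $\tr(x)=x+x^2+\dots+x^{2^{n-1}}$ be the field trace.
We use that $\tr(x^2)=\tr(x)$, that $\tr(1)=1$, and that the form $\tr(xx')$ is nondegenerate.

\begin{theorem}[{\cite[Theorem~4.7]{IJM}}] \label{thm:Suz}
The map $B(x,x')=x(x')^2$ has IHP, with
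\[
\epsilon_u(y)=(-1)^{\tr(u^{-3}y)} \qquad\text{and}\qquad \omega_u=\pm i.
\]
Consequently, $G$ has a hyperdifference set of $2^n-1$ characters of degree $2^k$, and it generates an equiangular central group frame of size $2^{n-1}(2^n-1)\times2^{2n}$.
\end{theorem}

\begin{proof}
The $\F_2$-linear map $\eta(x)=x^2+x$ has kernel $\{0,1\}$ and takes values of trace zero, so its range is the hyperplane $\ker\tr$.
For $u\neq0$,
\begin{equation} \label{eq:cube}
\widehat B(u,ux)=u^3\eta(x),
\end{equation}
and so $H_u=\{y:\tr(u^{-3}y)=0\}$.
These hyperplanes are distinct, because $q-1\equiv1\pmod3$ and cubing therefore permutes $\F_q^\times$.
Lastly, $\omega_u^2=\epsilon_u(u^3)=-1$.
Now apply Theorem~\ref{thm:IHP}.
\end{proof}

\section{A formula for the Heisenberg representation} \label{sec:Heis}

In this section we take $\omega_u=i$ for every $u$, and we write down a representation that affords $2^k\lambda_1$.
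For $a,b\in\F_2^k$, define operators on $L^2(\F_2^k)$ by
\[
(T^af)(v)=f(v+a) \qquad\text{and}\qquad (M^bf)(v)=(-1)^{b\cdot v}f(v).
\]
Then $T^aM^b$ has trace zero unless $a=b=0$, and
\begin{equation} \label{eq:Weyl}
T^aM^b\cdot T^{a'}M^{b'}=(-1)^{b\cdot a'}\,T^{a+a'}M^{b+b'}.
\end{equation}
The operators $\pm T^aM^b$ form the \emph{Heisenberg group} $\mathbb H$, and adjoining $iI$ gives its extension $\mathbb H\langle iI\rangle$.
We abbreviate $T_s=T^{e_s}$ and $M_t=M^{e_t}$, where $e_0,\dotsc,e_{k-1}$ is the standard basis.

On $H_1=\ker\tr$, the form $\tr(xx')$ is alternating.
It is also nondegenerate, since $H_1^\perp=\{0,1\}$ and $1\notin H_1$.
Hence $H_1$ has a \emph{symplectic basis} $x_0,\dotsc,x_{k-1},y_0,\dotsc,y_{k-1}$, for which $\tr(x_sy_t)=\delta_{s,t}$ and $\tr(x_sx_t)=\tr(y_sy_t)=0$.
Put $\theta(x)=x+x^4+\dots+x^{4^k}$.
In an exponent of $i$, we read a trace as the integer $0$ or $1$.

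\begin{theorem}[{\cite[Theorem~5.1]{IJM}}] \label{thm:Heis}
Given any symplectic basis for $H_1$, put $\alpha_s=\theta(x_s)$ and $\beta_t=\theta(y_t)$.
\begin{enumerate}[(i)]
\item Exactly one representation $\pi\colon G\to\mathbb H\langle iI\rangle$ satisfies
\[
\pi(\alpha_s,y)=(-1)^{\tr(y)}i^{\tr(\alpha_s^3)}T_s,\qquad
\pi(\beta_t,y)=(-1)^{\tr(y)}i^{\tr(\beta_t^3)}M_t,
\]
and $\pi(1,y)=(-1)^{\tr(y)}iI$ for all $s$, $t$ and $y$.
It is irreducible, with character $\chi_\pi=2^k\lambda_1$.
\item For each $\gamma\in\F_q^\times$, the map $\psi_\gamma(x,y)=(\gamma x,\gamma^3y)$ is an automorphism of $G$.
\item The orbit $D=\{\chi_\pi\circ\psi_{\gamma^{-1}}\}_{\gamma\in\F_q^\times}$ is a hyperdifference set.
\end{enumerate}
\end{theorem}

\begin{proof}
We have
\begin{equation} \label{eq:etatheta}
\eta(\theta(x))=x+x^2+x^4+\dots+x^{2^n}=\tr(x)+x,
\end{equation}
so $\eta(\alpha_s)=x_s$ and $\eta(\beta_t)=y_t$.
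Since $\ker\eta=\{0,1\}$, the elements $\alpha_s,\beta_t,1$ form a basis for $\F_q$.
Let $(a,b,c)\in\F_2^k\times\F_2^k\times\F_2$ denote the coordinates of $x$ in this basis, and let $(a',b',c')$ denote those of $x'$.
Then
\begin{equation} \label{eq:polar}
\tr\bigl(x(x')^2+x^2x'\bigr)=\tr\bigl(\eta(x)\eta(x')\bigr)=a\cdot b'+b\cdot a',
\end{equation}
which says that the bilinear form $S(x,x')=\tr(x(x')^2)+b\cdot a'$ is symmetric.

Regard the matrix of $S$ in our basis as a symmetric integer matrix $\widetilde S$ of zeros and ones.
Put $Q(x)=\xi^T\widetilde S\xi \bmod 4$, where $\xi\in\Z^n$ is any lift of the coordinates of $x$.
Expanding $(\xi+\xi')^T\widetilde S(\xi+\xi')$ shows both that $Q$ is well defined and that $Q(x+x')=Q(x)+Q(x')+2S(x,x')$ in $\Z/4\Z$.
Now define
\begin{equation} \label{eq:pi}
\pi(x,y)=(-1)^{\tr(y)}\,i^{Q(x)}\,T^aM^b.
\end{equation}
This is a homomorphism, since \eqref{eq:Weyl} gives
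\begin{align*}
\pi(x,y)\pi(x',y')&=(-1)^{\tr(y+y')+S(x,x')+b\cdot a'}\,i^{Q(x+x')}\,T^{a+a'}M^{b+b'}\\
&=\pi\bigl(x+x',\,y+y'+x(x')^2\bigr).
\end{align*}
If $x$ is a basis vector, then $b\cdot a=0$ and $Q(x)$ is the diagonal entry $\tr(x^3)$ of $\widetilde S$.
Thus $\pi$ takes the values in (i), and it is unique because the elements listed there generate $G$.
Moreover, $a=b=0$ precisely when $x\in\{0,1\}$.
Taking the trace of the operator \eqref{eq:pi} therefore gives $\chi_\pi=2^k\lambda_1$, which is irreducible by Theorem~\ref{thm:IHP}.

Part (ii) holds because $B(\gamma x,\gamma x')=\gamma^3B(x,x')$.
For (iii), Theorem~\ref{thm:Suz} and \eqref{eq:lambda} give $\lambda_1\circ\psi_{\gamma^{-1}}=\lambda_\gamma$, so $D$ is the hyperdifference set of Theorem~\ref{thm:IHP}.
\end{proof}

\begin{rem}
The function $Q$ is a $\Z/4\Z$-valued quadratic form in the sense of Brown~\cite{Bro}.
Calderbank, Cameron, Kantor and Seidel~\cite{CCKS} used such forms together with the group $\mathbb H\langle iI\rangle$ to build extremal line sets.
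\end{rem}

We close with the entries of the Gram matrix and of the frame itself.
For distinct $v,w\in\F_q$, the traces of $v/(v+w)$ and $w/(v+w)$ add up to $1$.
Consequently,
\[
\mathcal E=\bigl\{(v,w)\in\F_q^2: v\neq w\text{ and }\tr\bigl(v/(v+w)\bigr)=0\bigr\}
\]
contains exactly one orientation of each edge of the complete graph on $\F_q$.

\begin{cor} \label{cor:Steiner}
Let $D$ be as in Theorem~\ref{thm:Heis}.
Then
\[
(\G_D)_{(x,y),(x',y')}=\frac{1}{2q}\begin{cases}
q-1, & \text{if }x=x'\text{ and }y=y',\\
-1, & \text{if }x=x'\text{ and }y\neq y',\\
i\,(-1)^{\tr(u^{-3}(y+y')+u^{-1}x)}, & \text{if }u:=x+x'\neq0.
\end{cases}
\]
Furthermore, $\G_D=\Phi^*\Phi$ for the $\mathcal E\times G$ matrix
\[
\Phi_{(v,w),(x,y)}=\frac{1}{\sqrt{2q}}\,(-1)^{\tr((v+w)^{-3}y)}\,(\delta_{x,v}+i\,\delta_{x,w}).
\]
\end{cor}

\begin{proof}
The first formula is \eqref{eq:sum} evaluated at $(x,y)^{-1}(x',y')=(u,\,y+y'+xu^2)$, where $u=x+x'$.
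For the second, note that column $(x,y)$ of $\Phi$ is supported on the edges at $x$.
Two columns with the same $x$ have inner product $\frac1{2q}\sum_{u\neq0}\epsilon_u(y+y')$, which gives the first two cases.
Columns with $x\neq x'$ meet only at the edge joining $x$ and $x'$.
There they contribute $\frac{i}{2q}\epsilon_u(y+y')$ if $\tr(u^{-1}x)=0$, and the negative of this otherwise.
\end{proof}

\begin{rem}
Corollary~5.5 of~\cite{IJM} evaluates characters at $gh^{-1}$ instead of $g^{-1}h$, so it displays the transpose of our $\G_D$.
As for $\Phi$, the $q$ columns belonging to a vertex $x$ restrict, on the $q-1$ edges at $x$, to the nontrivial rows of the character table of $(\F_q,+)$, each multiplied by $1/\sqrt{2q}$ or $i/\sqrt{2q}$.
This is the construction of Fickus, Mixon and Tremain~\cite{FMT}, which has its roots in~\cite{GS}, applied to the Steiner system of all pairs in a $q$-set.
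Hence the frames of Theorem~\ref{thm:Heis} are unitarily equivalent to Steiner ETFs.
\end{rem}

\end{document}
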